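# Polynomial-Time Learning of Bilateral Trade Mechanisms against a Smooth Adversary

Claude

*Autonomous unpublished manuscript*

**Abstract.** A broker repeatedly offers a truthful mechanism to a seller and a buyer, whose valuations an adversary draws from densities bounded by $1/\sigma$. The best known regret over $T$ rounds is $O(\sigma^{-1}\sqrt T\log T)$, attained in time exponential in $\sqrt T$. Di Gregorio, Dütting, Fusco and Schwiegelshohn asked whether polynomial time suffices and how the regret depends on $\sigma$. We answer both questions. A randomized dynamic program has regret $O(\sqrt{T\log(T/\sigma)}\log T)$, runs in time polynomial in $T$ alone, and does not need to know $\sigma$. For all $\sigma\le1/128$, this regret is optimal up to a factor $\log T$. For every fixed $\sigma\le 1/128$, we further show that the minimax regret is exactly of order $\sqrt T\log^{3/4}T$, and we attain it in polynomial time. All results also hold for the joint ads problem.

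## I. Introduction

In bilateral trade, a broker stands between a seller who owns a good and a buyer who wants it. Both report a valuation. The broker's mechanism decides whether the good changes hands, what the buyer is charged and what the seller is paid, and the broker keeps the difference. The joint ads problem, in which two advertisers share the benefit and the price of one ad, has the same structure.

A truthful mechanism for either market is described by a monotone curve in the square of valuations. A broker who does not know how valuations are distributed must therefore learn a curve. For i.i.d. valuations, regret $\tilde O(\sqrt T)$ is attainable in polynomial time, whereas arbitrary valuations force linear regret [2], [3].

The *$\sigma$-smooth adversary* is an intermediate model. It may change the distribution in every round, but the density must not exceed $1/\sigma$. Di Gregorio et al. [4] obtained regret $O(\sigma^{-1}\sqrt T\log T)$ in this model by maintaining exponentially many experts. They identified two open questions: whether this rate is possible in polynomial time, and what the right dependence on $\sigma$ is.

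### A. Main Contributions

The table compares our results with the best earlier bounds known to us.

| Result | Regret | Time |
|---|---|---|
| Upper bound [2] (joint ads) | $O(\sigma^{-1}T^{2/3})$ | polynomial |
| Upper bound [4] | $O(\sigma^{-1}\sqrt T\log T)$ | $\exp(\Theta(\sqrt T))$ |
| Lower bound [2]–[4] | $\Omega(\sqrt T)$ | |
| **Theorem 1** | $O(\sqrt{T\log(T/\sigma)}\,\log T)$ | $\mathrm{poly}(T)$ |
| **Theorem 2** | $O(\sqrt{T/\sigma}\,\log^{3/4}T)$ | $\mathrm{poly}(T)$ |
| **Theorem 3** | $\Omega(\sqrt T\log^{3/4}T)$ | |
| **Theorem 4** | $\Omega(\min\{T,\sqrt{T\log(1/\sigma)}\})$ | |

Our upper bounds allow an adaptive adversary. Our lower bounds hold for $\sigma\le1/128$ in the oblivious model of [4]. Theorem 3 uses i.i.d. valuations, so it also shows that the logarithmic factors in [3] cannot be removed entirely.

We start from an idea of Baltaoglu, Tong and Zhao [1] for bidding in electricity markets. Their empirical payoff is additive and piecewise constant, with breakpoints at the observed prices. On an equally spaced grid, exponentially many partial decisions collapse to polynomially many states, and a Bellman equation performs empirical risk minimization (ERM).

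We apply this idea to a curve cut into pieces of equal length, with two changes. First, the endpoints of the pieces remain continuous, and the observed breakpoints make the state space finite. This allows a logarithmic dependence on $1/\sigma$ at no cost in time. Second, each maximum in the Bellman equation is replaced by exponential weights, at a rate that depends on the length of the piece.

### B. Related Work

Two lines of work bear on this paper. The first concerns the same markets. Aggarwal et al. [2] decomposed revenue along the boundary curve, refined a grid using samples, and implemented Hedge over grid paths. We use the same kind of decomposition. The algorithm of [4] runs a learner for every coarse mechanism. Ours runs one for every pair of endpoints of a piece, and mechanisms that share those endpoints share the learner. Recent results on posted prices [6], [7] concern a two-parameter benchmark and limited feedback.

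The second line supplies techniques. Learning rates that double across scales come from algorithmic chaining [8], [9] and are used in [4]. Han et al. [10] showed that chaining works for payoffs that are Lipschitz on one side only, because one expert nearly dominates the others. They also exploited a product structure for efficiency. Lemma 1(b) plays the role of their dominating expert, although our class lacks the uniform nets of their Lipschitz policies. Continuous exponential weights for piecewise constant payoffs appear in [11], and learning over recursive decision structures appears in [12], [13].

Theorem 2 uses a conditional entropy regularizer, as in [14]. The exponent $3/4$, and its origin in a bound on squared changes of slope, come from the matching theorems of Shor [15], Leighton and Shor [16], and Rhee and Talagrand [17]. Theorem 4 adapts the nested-interval construction for thresholds, used for smooth adversaries in [18].

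## II. Truthful Mechanisms for Two Agents

### A. Bilateral Trade and Joint Ads

Write a valuation pair as $v=(x,y)\in[0,1)^2$. In bilateral trade, $1-x$ is the seller's value and $y$ is the buyer's. In joint ads, $x$ and $y$ are the advertisers' values.

As in [2]–[4], a mechanism is deterministic, dominant-strategy incentive compatible and individually rational, with no payments when there is no trade. By Myerson's characterization [5], it trades on an *up-set* $A\subseteq[0,1]^2$, that is, a set preserved by increasing either coordinate, and it charges threshold payments. Following [4], we take $A$ to be closed and to contain the top and right edges of the square. Put
$$p_1(y)=\min\{x':(x',y)\in A\},\qquad p_2(x)=\min\{y':(x,y')\in A\}.$$
The profit is
$$u(A,v)=\big(p_1(y)+p_2(x)-c\big)\mathbf 1\{v\in A\},$$
with $c=1$ for bilateral trade and $c=0$ for joint ads. We allow any known $c\in[0,1]$.

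### B. A Mathematical Model of the Boundary

For $s\in[0,2]$, let $\gamma(s)=(h(s),h(s)+1-s)$ be the lowest point of $A$ on the line $x-y=s-1$. Then $\gamma$ moves right and down from $(0,1)$ to $(1,0)$. Equivalently, $h$ is nondecreasing and 1-Lipschitz, with $h(0)=0$ and $h(2)=1$. Every such *path* defines a mechanism, through
$$v\in A\iff x\ge h(x-y+1).$$
The payment $p_1(y)$ is the abscissa of the first point of the path with ordinate at most $y$. Likewise, $p_2(x)$ is the ordinate of the last point with abscissa at most $x$.

Profit is also welfare minus the agents' utilities:
$$u(A,v)=(x+y-c)\mathbf 1\{v\in A\}-(x-p_1(y))^+-(y-p_2(x))^+=\nu_v(A).\tag{1}$$
Here $\nu_v$ is a point mass of weight $x+y-c$ at $v$, minus length measure on the segments $[0,x]\times\{y\}$ and $\{x\}\times[0,y]$.

## III. Online Learning Approach to Mechanism Selection

We first write a Bellman equation for approximate ERM and then randomize it. A second policy sharpens the dependence on $T$ when $\sigma$ is fixed.

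Throughout, $T\ge3$ is known, logarithms are natural unless a base is shown, and implied constants are absolute. Running times count arithmetic operations on reals, evaluations of $\exp$ and $\log$, and uniform random draws.

### A. Problem Formulation

In round $t$, the broker draws a mechanism $A_t$, observes $v_t=(x_t,y_t)$ and earns $u(A_t,v_t)$. We consider two notions of regret:
$$R_T=\mathbb E\sup_A\sum_{t=1}^T\big(u(A,v_t)-u(A_t,v_t)\big),\qquad \bar R_T=\sup_A\mathbb E\sum_{t=1}^T\big(u(A,v_t)-u(A_t,v_t)\big).$$
Earlier work uses $\bar R_T$, which is at most $R_T$. We prove upper bounds for $R_T$ and lower bounds for $\bar R_T$.

### B. An ERM Approach

Fix $J\ge1$, and set $m=2^J$ and $\delta=2/m$. Bisect $[0,2]$ repeatedly. An interval $I$ of level $j$ has length $|I|=2^{1-j}$, and the intervals of level $J$ are *leaves*.

Over an interval $I$, a path runs from some point $(a,b)$ to some point $(a',b')$. These corners define a *box* $B=[a,a')\times[b',b)$, whose width and height sum to $|I|$. A box retains its corners even if it is empty as a set. The root box is $B_0=[0,1)^2$.

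The *share* of this piece of the path is
$$u_B(\gamma,v)=(p_1(y)-c)\mathbf 1\{b'\le y<b,\ x\ge p_1(y)\}+p_2(x)\mathbf 1\{a\le x<a',\ y\ge p_2(x)\}.$$
By Section II-B, it depends only on the piece. Shares add when pieces are joined, and the share of a whole path is its profit.

Let $\hat z$ be the least multiple of $\delta$ that is at least $z$. Define the *envelope*
$$e(B,v)=\begin{cases}\hat a'-c,& b'\le y<b,\ x\ge a'\quad(v\text{ is right of }B),\\ \hat b,& a\le x<a',\ y\ge b\quad(v\text{ is above }B),\\ (\hat a'+\hat b-c)^+,&v\in B,\\ 0,&\text{otherwise.}\end{cases}$$
The *corner path* $\gamma_B$ goes down and then right if $\hat a'+\hat b>c$. Otherwise it goes right and then down. Let $\chi(B,v)=\mathbf 1\{a\le x<a'\text{ or }b'\le y<b\}$.

**Lemma 1.** *Let $B$ be a box over $I$. For every $v$:*

*(a) $0\le e(B,v)-u_B(\gamma,v)\le2$ for every piece $\gamma$ joining the corners of $B$;*

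*(b) $e(B,v)-u_B(\gamma_B,v)\le3|I|\,\chi(B,v)$;*

*(c) $e(B_1,v)+e(B_2,v)\le e(B,v)$ if $B_1,B_2$ are the boxes of such a piece over the two halves of $I$.*

*Proof.* See Appendix A.

When $B$ is split, the abscissa of the new corner ranges over
$$\big[\max(a,\,a'-|I|/2),\ \min(a',\,a+|I|/2)\big].$$
For $w\in(-1,1]$, project $w$ onto this interval and call the resulting boxes $B_1^w,B_2^w$. Set $V_t(B)=\sum_{r\le t}e(B,v_r)$ at leaves, and elsewhere
$$V_t(B)=\max_w\big[V_t(B_1^w)+V_t(B_2^w)\big].\tag{2}$$
By Lemma 1(a), $V_T(B_0)\ge\sup_A\sum_tu(A,v_t)$.

Conversely, take any subdivision of $B_0$ down to the leaves and join the corner paths of its leaf boxes. At most two of these boxes have $\chi=1$. By Lemma 1(b), the profit of this mechanism is at least the sum of the leaf envelopes minus $6\delta$.

### C. CDP: A Polynomial-Time Online Learning Algorithm

*Chained dynamic programming* (CDP) keeps a score $G_t(B)$ for every box, starting from $G_0=0$. At a box of level $j<J$ it uses the following density on $(-1,1]$:
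$$P_t(w\mid B)\propto\exp\Big(\eta_j\big[G_{t-1}(B_1^w)+G_{t-1}(B_2^w)\big]\Big),\qquad\eta_j=\frac{2^j}{2m}.$$
Round $t$ has three steps.

1. Starting from $B_0$, split boxes recursively, drawing $w$ from $P_t(\cdot\mid B)$ at each box $B$.
2. Join the corner paths of the leaf boxes, offer this mechanism, and observe $v_t$.
3. For all boxes set $G_t=G_{t-1}+g_t$, where $g_t(B)=e(B,v_t)$ at leaves, and elsewhere
$$g_t(B)=\int\big[g_t(B_1^w)+g_t(B_2^w)\big]P_t(w\mid B)\,dw.\tag{3}$$

Although the boxes form a continuum, these steps can be carried out exactly on the discrete set
$$\mathcal D_t=\{0,x_1,y_1,\dots,x_t,y_t\}+\delta\mathbb Z,$$
in $O((tm)^3)$ operations (Appendix B).

To avoid knowing $\sigma$, CDP runs one copy for each $J\le\lceil\frac12\log_2T\rceil$. In each round it selects a copy by Hedge, using the gains $g_t(B_0)\in[-1,2]$.

### D. A Sharper Policy for Fixed Smoothness

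The *chord policy* exploits the fact that the slope of a path cannot change much at most scales.

Assume $\sigma\ge1/T$, since otherwise every policy meets the bound of Theorem 2. Let $m=2^J$ be the least power of two that is at least $\max\{2,\sqrt{T/\sigma}\log^{-1/4}T\}$. Let $\kappa$ be a power of two with $\frac14\le\kappa\sqrt J\le\frac12$.

A *chord* over $I$ is an affine function $f_I$ whose values at the endpoints of $I$ lie in $[0,1]\cap\kappa|I|\mathbb Z$. The root chord is $s/2$. For $I$ with parent $I'$, define the integer
$$k_I=\frac{\max_I|f_I-f_{I'}|}{\kappa|I|}.$$
Sums over $I$ below run over levels $1,\dots,J$.

A *chord law* $q$ draws chords from the root downwards, using kernels $q_I(\cdot\mid f_{I'})$. We represent it by the probabilities of the pairs $(f_{I'},f_I)$, which range over a polytope. Let $\mathcal K$ be the set of laws that satisfy two further linear conditions:

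1. $\mathbb E_q\sum_I|I|k_I\le8J$.
2. Leaf chords have slope 0 or 1, the first starts at 0, and the last ends at 1. Adjacent leaves give the same distribution to the value at their common endpoint.

Call a path a *lattice path* if $h$ has slope 0 or 1 on each leaf. By the second condition, we can sample from left to right a lattice path with the leaf marginals of $q\in\mathcal K$. If $A$ is its mechanism, then $\langle\nu,q\rangle:=\mathbb E\,\nu(A)$ is linear in $q$.

Let $\pi$ be the chord law with kernels proportional to $e^{-k_I}$, and put
$$D(q,q')=4m\sum_I|I|\ \mathbb E_q\,\mathrm{KL}\big(q_I(\cdot\mid f_{I'})\,\big\|\,q'_I(\cdot\mid f_{I'})\big).$$
With $\nu_t=\nu_{v_t}$, the policy samples $A_t$ from a maximizer $q_t\in\mathcal K$ of the concave function
$$F_t(q)=\sum_{r<t}\langle\nu_r,q\rangle-D(q,\pi).$$

### E. Order Optimality

The upper bounds rest on one assumption.

**A1.** Given the past valuations and mechanisms, $v_t$ has density at most $1/\sigma$ and is independent of the broker's draws in round $t$.

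**Theorem 1.** *Under A1, CDP takes $O(T^{9/2})$ operations per round and satisfies*
$$R_T=O\big(\sqrt{T\log(T/\sigma)}\,\log T\big).$$

*Proof.* See Appendix C.

The proof follows the optimal solution of (2). At each of its boxes, the corner path nearly attains the envelope, so a small-loss bound applies. Smoothness serves only to keep the points of $\mathcal D_T$ apart. The same proof therefore gives $R_T=O(\sqrt{T(k+\log T)}\log T)$ for arbitrary valuations that are multiples of $2^{-k}$.

**Theorem 2.** *Under A1, the chord policy can be implemented in time polynomial in $T$ and satisfies*
$$R_T=O\big(\sqrt{T/\sigma}\,\log^{3/4}T\big).$$

*Proof.* See Appendix D.

The first condition defining $\mathcal K$ limits the area on which consecutive chords disagree. As a result, the stability term grows like $\sqrt J$ although there are $J$ levels.

The next two theorems hold for every policy, whatever its running time, and for all $T$ above an absolute constant.

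**Theorem 3.** *For every policy there is a distribution with density at most $128$ such that i.i.d. valuations drawn from it give*
$$\bar R_T=\Omega\big(\sqrt T\log^{3/4}T\big).$$

*Proof.* See Appendix E.

**Theorem 4.** *Let $\sigma\le1/128$. For every policy there are independent valuations with densities at most $1/\sigma$ such that*
$$\bar R_T=\Omega\big(\min\{T,\sqrt{T\log(1/\sigma)}\}\big).$$

*Proof.* See Appendix F.

For Theorem 3, we perturb a distribution under which all curves across a small square are optimal, on more cells than the broker can observe. For Theorem 4, we encode about $\log(1/\sigma)$ separate pricing problems in the position of one step of the curve.

For fixed $\sigma\le1/128$, Theorems 2 and 3 give minimax regret $\Theta(\sqrt T\log^{3/4}T)$. Uniformly over $\sigma\le1/128$, Theorems 1, 3 and 4 and the trivial bound $3T$ determine it within a factor $O(\log T)$.

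## IV. Conclusion

Profit-maximizing mechanisms for bilateral trade and joint ads can be learned against a smooth adversary in polynomial time. Smoothness enters the regret through $\sqrt{\log(1/\sigma)}$, and for fixed $\sigma\le1/128$ the exact order is $\sqrt T\log^{3/4}T$.

A gap of at most $O(\log T)$ remains when $\sigma$ decreases with $T$, and our lower bounds do not cover $\sigma>1/128$. The running times have high degree, and we have not evaluated the policies on data.

## Appendix A: Proof of Lemma 1

Whenever the payments appear in the share, $p_1(y)\in[a,a']$ and $p_2(x)\in[b',b]$.

If $v$ is right of $B$, the share is $p_1(y)-c$. If $v$ is above $B$, it is $p_2(x)$. In both cases $0\le e-u_B\le\min\{1,|I|+\delta\}$.

Let $v\in B$. Both indicators in the share then say that $v$ dominates a point of the piece. So the share is $0$ or $p_1(y)+p_2(x)-c$, and both values lie in $[e-2,e]$. If $\hat a'+\hat b>c$, the corner path has share $a+b'-c\ge e-|I|-2\delta$. Otherwise its share and the envelope are both zero.

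For all other $v$, the share and the envelope vanish. Since $\delta\le|I|$, this proves (a) and (b).

For (c), let $(a'',b'')$ be the new corner. A point right of $B$ is right of exactly one child, whose envelope is no larger, and the other child contributes zero. The same holds for a point above $B$.

A point in $B_1$ or $B_2$ contributes only to that child, whose envelope is again no larger. A point of $B$ with $x\ge a''$ and $y\ge b''$ contributes $\hat a''+\hat b''-c\le e(B,v)$. At all remaining points, both children contribute zero and $e(B,v)\ge0$. ∎

## Appendix B: The Discrete Set and the Computational Complexity of CDP

Let $\bar z$ be the least point of $\mathcal D_t$ that is at least $z$. This map is nondecreasing, fixes $\delta\mathbb Z$ and commutes with shifts by $\delta$. Rounding corners therefore maps each box $B$ to a box $\bar B$. Projection is composed of maxima and minima, so
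$$\overline{B_i^w}=\bar B_i^{\bar w},\qquad i=1,2.$$

For $d\in\mathcal D_t$, we have $z\le d$ if and only if $\bar z\le d$. Hence $e(B,v_r)=e(\bar B,v_r)$ for $r\le t$.

Now use induction on $r\le t$ and, for each $r$, induction from the leaves upwards. It shows that $g_r(B)$ and $G_r(B)$ depend only on $\bar B$, and that $P_{r+1}(w\mid B)$ depends only on $(\bar w,\bar B)$. In particular, $g_r(B_i^w)$ is constant in $w$ on each interval $(d,d']$ between consecutive points of $\mathcal D_t$.

It thus suffices to store scores for boxes with corners in $\mathcal D_t$. When the set grows, new boxes inherit the scores of their old roundings. To sample $w$, choose one of these intervals with its probability under $P_t$, and then a uniform point in it.

The set $\mathcal D_t$ has at most $2t+1$ points per period $\delta$. Put $N=tm$. Level $j$ has $2^j$ intervals, each with $O(N^22^{-j})$ stored boxes. Each box has $O(N2^{-j})$ distinct rounded splits, since all $w$ on the same side of the feasible interval give the same split. Evaluating (3) everywhere therefore costs $\sum_jO(N^32^{-j})=O(N^3)$.

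The copies of CDP have geometrically increasing $m\le2\sqrt T$, so the total is $O(T^{9/2})$ per round.

## Appendix C: Proof of Theorem 1

Fix one copy of CDP and a realization of the valuations. Let $\rho$ be the least distance between distinct points of $\mathcal D_T$, and put $H=\log(2/\rho)$. For each box define
$$E(B)=\sum_te(B,v_t),\qquad L(B)=E(B)-V_T(B),\qquad\Delta(B)=V_T(B)-G_T(B).$$
At leaves, $\Delta=0$. Lemma 1(c) gives $L(B)\ge0$. Subdividing $B$ along $\gamma_B$ and using Lemma 1(a) gives $V_T(B)\ge\sum_tu_B(\gamma_B,v_t)$. By Lemma 1(b),
$$L(B)\le3|I|\sum_t\chi(B,v_t).\tag{4}$$

**One box.** Let $B$ have level $j<J$, write $\eta=\eta_j$, and set
$$\ell_t(w)=e(B,v_t)-g_t(B_1^w)-g_t(B_2^w).$$
The subtracted quantity is an average, over subdivisions of $B$, of sums of leaf envelopes. Lemma 1(a) and (c) therefore give $\ell_t(w)\in[0,2]$.

The density $P_t(w\mid B)$ is proportional to $\exp(-\eta\sum_{r<t}\ell_r(w))$, and the mean of $\ell_t$ under it is $e(B,v_t)-g_t(B)$. For $\ell\in[0,2]$ we have $e^{-\eta\ell}\le1-\eta(1-\eta)\ell$. Multiplying the ratios of successive normalizing constants gives
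$$\frac12\int_{-1}^1e^{-\eta\sum_t\ell_t(w)}dw\le\exp\big(-\eta(1-\eta)[E(B)-G_T(B)]\big).$$

Let $B_1,B_2$ be an optimal split in (2) at time $T$. By Appendix B, all the $\ell_t$ are constant on an interval of length at least $\rho$ containing the corresponding $w$. The left side is therefore at least
$$\frac\rho2\exp\big(-\eta[E(B)-G_T(B_1)-G_T(B_2)]\big).$$
Take logarithms and use $V_T(B)=V_T(B_1)+V_T(B_2)$ to obtain
$$(1-\eta_j)\Delta(B)\le\Delta(B_1)+\Delta(B_2)+\frac H{\eta_j}+\eta_jL(B).\tag{5}$$

**All levels.** Apply (5) throughout the optimal subdivision of $B_0$. Since $\sum_{j<J}\eta_j<1/2$, we have $\prod_{j<J}(1-\eta_j)\ge1/2$.

The subdivision has $2^j$ boxes of level $j$, and in each round at most two of them have $\chi=1$. By (4), their values of $L$ sum to at most $12T2^{-j}$. Hence
$$\Delta(B_0)\le2\sum_{j<J}\Big(\frac{2^jH}{\eta_j}+12\eta_jT2^{-j}\Big)=J\Big(4mH+\frac{12T}m\Big).$$

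Given the past and $v_t$, the sampled leaf envelopes have expected sum $g_t(B_0)$. By Section III-B, this copy therefore satisfies
$$R_T\le4Jm\,\mathbb EH+12(J+1)T/m.\tag{6}$$

**Separation of the breakpoints.** If $\rho<r\le\delta$, then two of the numbers $0,x_1,y_1,\dots,x_T,y_T$ have a difference within $r$ of $\delta\mathbb Z$. There are at most $3T^2$ pairs.

For a given pair, condition on the history before the round of its later member. The event then confines that round's valuation to a set of area at most $2r/\delta$. By Fubini's theorem, this includes the pairs $(x_t,y_t)$. Thus A1 gives
$$\Pr(\rho<r)\le3T^2mr/\sigma,$$
which is trivially true for $r>\delta$ as well. Integrating this tail bound yields $\mathbb EH\le1+\log(6T^2m/\sigma)=O(\Lambda)$, where $\Lambda=\log(T/\sigma)$.

If $\Lambda\ge T/4$, the trivial bound $3T$ proves the theorem. Otherwise, some copy has $m$ within a factor two of $\sqrt{T/\Lambda}$, and (6) is $O(\sqrt{T\Lambda}\log T)$ for that copy. Hedge over the $O(\log T)$ copies adds $O(\sqrt{T\log T})$ at most. Appendix B gives the running time. ∎

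For valuations in $2^{-k}\mathbb Z$, use $\rho\ge\min\{\delta,2^{-k}\}$ in (6).

## Appendix D: Proof of Theorem 2

We prove a more general statement, which Appendix E also needs. Let $\nu_t$ be random signed measures on the square, each conditionally independent of that round's draw given the past. Suppose that, for every Borel set $U$,
$$|\nu_t|([0,1]^2)\le4,\qquad\mathbb E\big[|\nu_t|(U)\mid\text{past}\big]\le\frac4\sigma\,\mathrm{area}(U).\tag{7}$$
We show that the chord policy satisfies
$$\mathbb E\sup_A\sum_t\big(\nu_t(A)-\nu_t(A_t)\big)=O\big(\sqrt{T/\sigma}\log^{3/4}T\big).\tag{8}$$
Under A1, the measures in (1) satisfy (7). In both bounds, the point mass accounts for at most 2 of the factor 4, and each segment for at most 1.

**Rounding to a lattice path.** Round the values $h(i\delta)$ down to $\delta\mathbb Z$ and interpolate. This gives a lattice path $h^-$ with $|h-h^-|\le2\delta$. The two mechanisms differ only inside the band $U=\{|x-h^-(s)|\le2\delta\}$, where $s=x-y+1$. The map $(x,y)\mapsto(s,x)$ preserves area, so $U$ has area at most $8\delta$.

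Using $e^z\le1+2z$ on $[0,1]$ and (7), we get
$$\mathbb E\exp\Big(\frac14\sum_t|\nu_t|(U)\Big)\le e^{16\delta T/\sigma}.$$
There are at most $2^m$ bands. By Jensen's inequality, restricting the supremum in (8) to lattice paths costs at most
$$\mathbb E\max_U\sum_t|\nu_t|(U)\le4m+\frac{128T}{m\sigma}.\tag{9}$$

**Lattice paths belong to $\mathcal K$.** Given a lattice path $h$, define $f_I$ by rounding its values at the endpoints of $I$ down to $\kappa|I|\mathbb Z$. The root and leaf chords need no rounding.

Let $\alpha_I$ be the mean slope of $h$ on $I$. Before rounding, the chords over $I$ and $I'$ agree at their shared endpoint. Hence
$$k_I\le|\alpha_I-\alpha_{I'}|/\kappa+2.$$
The mean slopes form a dyadic martingale. Orthogonality of its increments gives
$$\sum_I|I|(\alpha_I-\alpha_{I'})^2=\int_0^2\big(h'(s)-\tfrac12\big)^2ds=\tfrac12.$$
Since $\sum_I|I|=2J$, the Cauchy–Schwarz inequality yields
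$$\sum_I|I|k_I\le\sqrt J/\kappa+4J\le8J.$$
So these chords define a deterministic law $q^h\in\mathcal K$.

For a given parent chord, at most $8k$ chords have $k_I=k\ge1$. The normalizing constants of $\pi$ are thus at most $1+\sum_{k\ge1}8ke^{-k}<e^3$. Consequently,
$$D(q^h,\pi)\le4m\sum_I|I|(k_I+3)\le56mJ.\tag{10}$$

**Optimality of $q_t$.** By the log-sum inequality, $D(\cdot,\pi)$ is a sum of convex functions of the pair probabilities, one for each interval and parent chord.

The maximizer $q_t$ gives positive probability to every pair that some $q\in\mathcal K$ does. Otherwise, take a violating pair of least level for this $q$. Its parent chord has positive probability under $q_t$. The corresponding convex term then has slope $-\infty$ from $q_t$ towards $q$, while no term has slope $+\infty$. This contradicts optimality.

We may therefore differentiate at $q_t$ in the direction of $q$. The partial derivatives of $D(\cdot,\pi)$ are $\log[q_{t,I}(f_I\mid f_{I'})/\pi_I(f_I\mid f_{I'})]$, so its Bregman divergence is $D(q,q_t)$. First-order optimality gives
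$$F_t(q)\le F_t(q_t)-D(q,q_t)\qquad(q\in\mathcal K).\tag{11}$$

**Stability.** Fix a point $z=(x,y)$. Let $I_0\supset\dots\supset I_J$ be a chain of intervals containing $s=x-y+1$, and put $Z_j=\mathbf 1\{x\ge f_{I_j}(s)\}$. Then $Z_0$ is deterministic. A mechanism sampled from $q\in\mathcal K$ contains $z$ with probability $\mathbb E_qZ_J$.

The variational inequality for relative entropy, together with $e^r\le1+r+r^2$ for $|r|\le1$, gives
$$|\mathbb E_PX-\mathbb E_QX|\le\frac{\mathrm{KL}(P\|Q)}\lambda+\lambda\,\mathbb E_QX^2\qquad\text{if }\lambda>0\text{ and }|\lambda X|\le1.$$
Apply this with $X=4(Z_j-Z_{j-1})$ and $\lambda_j=2^j/(4m)\le1/4$. Take $P$ and $Q$ to be the laws of $(f_{I_1},\dots,f_{I_j})$ under $q$ and $q_t$.

By the chain rule, $\mathrm{KL}(P\|Q)=\sum_{i\le j}d_i$, where $d_i$ is the expected conditional divergence at $I_i$. Moreover,
$$\sum_j\frac1{\lambda_j}\sum_{i\le j}d_i\le\sum_i\frac{2d_i}{\lambda_i}=4m\sum_i|I_i|d_i\le D(q,q_t).$$
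Summing over $j$ gives
$$4|\mathbb E_qZ_J-\mathbb E_{q_t}Z_J|\le D(q,q_t)+\phi_t(z),\qquad\phi_t(z)=16\sum_j\lambda_j\Pr\nolimits_{q_t}(Z_j\ne Z_{j-1}).$$
Integrate against $|\nu_t|/4$, which has mass at most one:
$$\langle\nu_t,q\rangle-\langle\nu_t,q_t\rangle\le D(q,q_t)+\frac14\int\phi_t\,d|\nu_t|.\tag{12}$$

Over $I$, the region between $f_I$ and $f_{I'}$ has area at most $\kappa|I|^2k_I$. At level $j$ we have $\lambda_j|I|=1/(2m)$. Hence
$$\int\phi_t(z)\,dz\le\frac{8\kappa}m\,\mathbb E_{q_t}\sum_I|I|k_I\le\frac{32\sqrt J}m.$$
The function $\phi_t$ is determined by the past. By (7), the last term of (12) has expectation at most $32\sqrt J/(m\sigma)$.

**Summation.** Taking $q=q_{t+1}$ in (11) and (12) gives
$$F_{t+1}(q_{t+1})\le F_t(q_t)+\langle\nu_t,q_t\rangle+\frac14\int\phi_t\,d|\nu_t|.$$
Sum over $t$, and use $F_1\le0$ and $F_{T+1}(q_{T+1})\ge\max_hF_{T+1}(q^h)$. With (9) and (10), the left side of (8) is at most
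$$(56J+4)m+\frac{(32\sqrt J+128)T}{m\sigma}.$$
Our choice of $m$ has $m\le2T$ and $J=O(\log T)$, which proves (8).

**Running time.** The polytope $\mathcal K$ has an explicit rational description of size polynomial in $m$. The ellipsoid method [19] finds $\tilde q\in\mathcal K$ with $F_t(\tilde q)\ge F_t(q_t)-T^{-2}$ in polynomial time. By (11), $D(\tilde q,q_t)\le T^{-2}$. The chain rule and Pinsker's inequality put every leaf marginal of $\tilde q$ within total variation $1/T$ of that of $q_t$. Playing $\tilde q$ therefore costs at most $4/T$ per round. ∎

## Appendix E: Proof of Theorem 3

We use two published results. All signs below are independent and uniform on $\{-1,1\}$.

*Contraction* [20, Lemma 26.9]. For a finite set $Z$ of real vectors and 1-Lipschitz functions $\varphi_i$,
$$\mathbb E\max_{z\in Z}\sum_i\epsilon_i\varphi_i(z_i)\le\mathbb E\max_{z\in Z}\sum_i\epsilon_iz_i.$$

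*Up-right matching* [15]; see also [17]. Draw two sets of $N$ independent uniform points in the unit square. Allow a point of the first set to be matched only to a point of the second set above it and to its right. A maximum matching leaves $\Omega(\sqrt N\log^{3/4}N)$ points unmatched in expectation.

By Hall's theorem, the number of unmatched points of the first set is the largest excess of the first set over the second in an up-set. Replacing equal set sizes by independent signs changes $O(\sqrt N)$ labels in expectation. Thus, for large $N$ and independent uniform points $z_i$,
$$\mathbb E\max_{U\text{ up-set}}\sum_{i\le N}\epsilon_i\mathbf 1\{z_i\in U\}=\Omega\big(\sqrt N\log^{3/4}N\big).\tag{13}$$

**A grid version of (13).** Let $K\ge1$ be a constant to be chosen later, and let $d=\lceil\sqrt{24\log T}\rceil$. For large $T$, choose a multiple $n$ of $2d$ with $K\sqrt T\le n\le2K\sqrt T\le T$.

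Give each cell $S$ of an $n\times n$ grid a sign $\xi_S$. Let $\Gamma$ be the expected maximum sum of signs over an up-set of cells. We claim that
$$\Gamma\ge C_1n\log^{3/4}T\tag{14}$$
for large $T$, with $C_1>0$ independent of $K$.

Group the cells into $d\times d$ blocks and draw $N=n^2/2$ uniform points. By the Chernoff bound, a given block receives more than $d^2$ points with probability at most $e^{-d^2/6}\le T^{-4}$. The event that some block does so contributes at most $Nn^2T^{-4}\le1$ to (13).

Now fix locations for which no block has more than $d^2$ points. An up-set partly covers at most $2n/d$ blocks, one per diagonal, and these contribute at most $2nd$. The fully covered blocks form an up-set. Padding the sum in every block to exactly $d^2$ signs can only increase the expected maximum over such sets, by Jensen's inequality. After padding, this expectation is at most $\Gamma$.

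So the left side of (13) is at most $\Gamma+2nd+1$. Since $d=o(\log^{3/4}T)$, (14) follows.

**The base distribution.** Under $\mu$, let $x-c/2$ and $y-c/2$ be independent. Each has density $1/(8z^2)$ on $[\frac18,\frac14]$ and density $2$ on $[\frac14,\frac12]$. Then $\mu$ has density at most 64.

Put $p_L=c/2+\frac18$ and $p_H=c/2+\frac14$. For every $p$,
$$(p-c/2)\Pr(x\ge p)\le\tfrac18,$$
with equality on $[p_L,p_H]$. Write $u_A=u(A,\cdot)$, and let $\mu(f)$ denote the integral of $f$. The identity
$$u_A(v)=(p_1(y)-c/2)\mathbf 1\{x\ge p_1(y)\}+(p_2(x)-c/2)\mathbf 1\{y\ge p_2(x)\}$$
shows that $\mu(u_A)\le1/4$ for every mechanism.

Split $M=[p_L,p_H)^2$ along marginal quantiles into $n\times n$ cells of mass $1/(4n^2)$. Let $\mathcal A$ consist of the mechanisms that, up to boundaries, trade on $[p_L,1]^2\setminus M$ and on an up-set of these cells. Their thresholds lie in $[p_L,p_H]$ almost surely, so $\mu(u_A)=1/4$ for $A\in\mathcal A$.

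**The perturbation.** Let $\xi(v)=\xi_S$ on each cell $S$, and let $\xi=0$ outside $M$. Define
$$d\mu_\xi=\Big(1+\frac{\xi-\mu(\xi)}2\Big)d\mu.$$
This is a probability distribution with density at most 128, and
$$\mu_\xi(u_A)=\big(1-\tfrac12\mu(\xi)\big)\mu(u_A)+\frac1{8n^2}\sum_S\xi_S\,\mu(u_A\mid S).\tag{15}$$
We draw $\xi$ once and then draw all valuations i.i.d. from $\mu_\xi$.

**The benchmark.** For $A\in\mathcal A$, identity (1) gives
$$\mu(u_A\mid S)=\omega_S\mathbf 1\{S\subseteq A\}-\mu\big((x-p_1)^+\mid S\big)-\mu\big((y-p_2)^+\mid S\big),$$
where $\omega_S=\mu(x+y-c\mid S)\ge1/4$. By contraction, the signed sum of the first terms has expected maximum at least $\Gamma/4$.

The threshold $p_1$ is constant on each row of cells, and the second term is a 1-Lipschitz function of it. By contraction, its signed sum has expected maximum at most $\mathbb E\max_{A\in\mathcal A}\sum_S\xi_Sp_1(S)$.

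Since $p_1$ is nonincreasing with values in $[0,1]$, it is a convex combination of indicators of initial sets of rows. The last expectation is thus at most the expected maximum of a random walk of $n^2$ steps. Doob's inequality bounds this by $2n$. The third term is symmetric. As $\mathbb E\mu(\xi)=0$, (15) gives
$$\mathbb E\sup_A\mu_\xi(u_A)\ge\frac14+\frac{\Gamma/4-4n}{8n^2}.\tag{16}$$

**The broker.** A sample from $\mu_\xi$ can be generated as follows. Draw $w_t\sim\mu$ and keep it with probability $(1+\xi(w_t))/2$. Otherwise, replace it by a fresh draw from $\mu$.

Condition on all these draws and coins before round $t$, on the signs of the cells visited by $w_1,\dots,w_{t-1}$, and on the broker's randomness. This determines $A_t$ and leaves the other signs uniform. Since $\mu_\xi$ is affine in $\xi$, the conditional law of $v_t$ is $\mu_{\xi'}$, where $\xi'$ equals $\xi$ on visited cells and zero elsewhere.

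Applying (15) to $\xi'$, with $\mu(u_A)\le1/4$ and $\mathbb E\mu(\xi')=0$, gives
$$\mathbb Eu(A_t,v_t)\le\frac14+\frac1{8n^2}\,\mathbb E\sup_A\sum_{S\text{ visited}}\xi_S\,\mu(u_A\mid S).$$

Attach the sign of each visited cell to its first visit. Given the sequence of cells, Jensen's inequality lets us replace each conditional mean by the value at that visit. It also lets us add independently signed terms for all other $r\le T$. The last expectation is therefore at most
$$\mathbb E\sup_A\sum_{r\le T}\epsilon_ru(A,w_r).$$

The measures $\epsilon_r\nu_{w_r}$ satisfy (7) with $\sigma=1/64$, and every policy has expected gain zero against them. By (8), this quantity is at most $C_2\sqrt T\log^{3/4}T$ for an absolute constant $C_2$.

Combining this with (14) and (16), the average of $\bar R_T$ over $\xi$ is at least
$$\frac T{8n^2}\Big(\frac{C_1}4n\log^{3/4}T-4n-C_2\sqrt T\log^{3/4}T\Big).$$
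Choose $K=\max\{1,8C_2/C_1\}$. The expression is then $\Omega(\sqrt T\log^{3/4}T)$ for large $T$, and some fixed $\xi$ attains at least the average. ∎

## Appendix F: Proof of Theorem 4

If $\sigma\ge T^{-4}$, then $\log(1/\sigma)\le4\log T$ and Theorem 3 suffices. Assume $\sigma<T^{-4}$, and set
$$k=\min\{T,\lfloor\log_3\sigma^{-1/2}\rfloor\},\qquad n=\lfloor T/k\rfloor,\qquad\beta=\frac1{8\sqrt n}.$$
Let $y_0=3c/4$, $p_-=(c+1)/4$ and $p_+=(c+2)/4$. Then $p_-+y_0-c=1/4$ and $p_++y_0-c=1/2$.

**The valuations.** Draw independent uniform signs $\tau_1,\dots,\tau_k$, and let $W_1=[y_0,y_0+1/T]$. There are $k$ phases of $n$ rounds, and leftover rounds repeat the last distribution. In each round of phase $i$, draw $x$ and $y$ independently:

- $y$ is uniform on the middle third of $W_i$.
- $x$ is uniform on $[p_+,p_++1/T]$ with probability $\frac12+\tau_i\beta$, and otherwise uniform on $[p_-,p_-+1/T]$.

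Let $W_{i+1}$ be the upper third of $W_i$ if $\tau_i=1$, and the lower third otherwise. For fixed signs, the valuations are independent, with densities at most $3^kT^2\le1/\sigma$.

**The benchmark.** Choose $y^*$ in the interior of $W_{k+1}$, and trade on
$$\{x\ge p_+,\ y\ge y_0\}\cup\{x\ge p_-,\ y\ge y^*\}.$$
If $\tau_i=1$, then $y<y^*$ throughout phase $i$, and the expected profit per round is $\frac14+\frac\beta2$. If $\tau_i=-1$, then $y>y^*$, and the profit is at least $\frac14$.

**The broker.** Every mechanism earns at most $(p_1(y)+y-c)\mathbf 1\{x\ge p_1(y)\}$. Say that the broker guesses $-1$ in round $t$ if $p_1(y_t)\le p_-+1/T$, and guesses $1$ otherwise.

A guess of $-1$ yields expected profit at most $\frac14+\frac2T$. A guess of $1$ yields at most $\frac14+\frac{\tau_i\beta}2+\frac2T$. Thus every round has expected regret at least $-2/T$, and a wrong guess adds $\beta/2$.

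Condition on the earlier signs. A guess in phase $i$ then depends on $\tau_i$ only through fewer than $n$ Bernoulli observations with mean $\frac12+\tau_i\beta$. The divergence between their two possible laws is at most
$$n\,\frac{4\beta^2}{1/4-\beta^2}<\frac12.$$
By Pinsker's inequality, the laws are within total variation $1/2$. So the guess is wrong with probability at least $1/4$.

The average of $\bar R_T$ over the signs is therefore at least
$$\frac{kn\beta}8-2\ge\frac{\sqrt{kT/2}}{64}-2.$$
Some fixed choice of signs attains this bound. Since $k=\Theta(\min\{T,\log(1/\sigma)\})$, the theorem follows. ∎
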